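# Simultaneous ground-state cooling of the 3N mechanical modes of N levitated nanoparticles

Claude

*Autonomous unpublished manuscript*

## Abstract

Quantum experiments with arrays of levitated particles require all motional modes to be cold at once. Here we solve in closed form the linearized problem of one cavity mode coupled to any number of mechanical modes, with arbitrary coupling strengths and phases, counter-rotating terms, and photon-recoil heating. We obtain a necessary and sufficient stability condition, and we express the steady-state phonon numbers as finite sums. We then prove that one cavity mode can cool all $3N$ center-of-mass modes of $N$ nanoparticles below one phonon for every $N$, provided that the particles are small enough and the tweezer powers follow the zeros of a Hermite polynomial. A converse bound shows that the resulting scaling $N\propto r_0^{-3}$ with the particle radius is optimal, so recoil limits the total mass that can be cooled. In an explicit example, fifteen modes of five particles have occupations below $0.8$ with recoil included.

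## I. INTRODUCTION

Optically levitated nanoparticles are well isolated and individually controllable mechanical oscillators. Coherent scattering of the trapping light into a cavity [1] has cooled one [2] and two [3] center-of-mass modes of a single particle to the ground state. Two particles have also been coupled through a common cavity mode [4]. In a larger array, all mechanical modes must release their heat through that one optical channel.

For one mechanical mode, the linearized cooling problem has an exact solution [5]. With several modes, close frequencies produce dark modes that obstruct cooling [6,7]. Mishina studied one-dimensional atomic arrays with approximate rate equations and numerics, and found that unequal trap frequencies allow tens of atoms to be cooled [8]. Sommer and Genes derived approximate occupations for multimode cold damping [9]. Iacoponi, Rademacher, and Monteiro gave closed-form spectra for nanoparticle arrays with arbitrary tweezer phases, while computing individual occupations numerically [10]. Recently, Darvishi and Rodríguez-Lara proved that two modes sharing an optical mode need a frequency separation of the order of their heating rate to reach subphonon occupations [11].

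The closest work is that of Zhang, Xu, and Liao [12], which builds on Ref. [13]. By solving a Lyapunov equation numerically, they showed that a suitable polarization angle brings all six modes of two nanoparticles below one phonon. They included gas collisions but not photon recoil, and analyzed dark modes in the rotating-wave approximation. This leaves open whether three-dimensional cooling extends to any number of particles, and how far it survives recoil.

Here we answer both questions. The key observation is that the odd part of the characteristic polynomial does not depend on the optomechanical couplings. The system therefore has the characteristic polynomial of a lossless network with a single damper, a class for which Veselić found explicit Lyapunov solutions [14]. This leads to an exact stability criterion and exact covariances. From them we construct a cooling scheme for every $N$ and prove a converse with the same scaling.

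Section II defines the system, and Sec. III derives the stability condition and the covariance matrix. Section IV applies them to the cooling of $3N$ modes. Section V discusses the assumptions and concludes. Two appendices complete the proofs.

## II. PHYSICAL SYSTEM AND HAMILTONIANS

We consider $N$ identical spheres of radius $r_0$, mass $m$, and polarizability $\alpha=4\pi\varepsilon_0r_0^3(\epsilon_r-1)/(\epsilon_r+2)$. Tweezer $i$ propagates along $z$ and is polarized along $y$. It has wave number $k_0$, power $P_i$, amplitude $\mathcal E_i$, and phase $\varphi_i$. The trap frequencies satisfy $m\omega_{i\mu}^2=\alpha\mathcal E_i^2/\ell_\mu^2$ for $\mu=x,y,z$. Here $\ell_x$ and $\ell_y$ are the beam waists, and $\ell_z$ is $\sqrt2$ times the Rayleigh range. As in Ref. [12], we omit the Gouy phase.

The cavity axis points along a unit vector $\mathbf u$. The choice $\mathbf u=(\cos\theta,\sin\theta,0)$ is the geometry of Ref. [12]. In the frame rotating at the laser frequency, particle $i$ couples to the cavity mode through

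$$
\hat H_i=-\tfrac12\alpha\mathcal E_c\mathcal E_i\sqrt{1-u_y^2}\,\cos(\psi_i+k_0\mathbf u\cdot\hat{\mathbf r}_i)\left[\hat a^\dagger e^{i(k_0\hat z_i+\varphi_i)}+\mathrm{H.c.}\right].\tag{1}
$$

Here $\psi_i$ is the standing-wave phase at the trap, and $\mathcal E_c^2=\hbar ck_0/(2\varepsilon_0V_c)$ for mode volume $V_c$. The term of zeroth order in $\hat{\mathbf r}_i$ drives the cavity. It vanishes at the cavity nodes, and elsewhere we take it to be canceled by an auxiliary coherent drive.

We label the $M=3N$ modes by $j=(i,\mu)$ and write $\hat{\boldsymbol\xi}=(\hat X,\hat Y)^T$, where $\hat a=(\hat X+i\hat Y)/\sqrt2$. With dimensionless positions and momenta, the linearized Hamiltonian is

$$
\frac{\hat H}{\hbar}=\frac\Delta2\,\hat{\boldsymbol\xi}\cdot\hat{\boldsymbol\xi}+\sum_{j=1}^M\frac{\omega_j}2(\hat q_j^2+\hat p_j^2)+\sum_{j=1}^M\hat q_j\,\mathbf v_j\cdot\hat{\boldsymbol\xi},\tag{2}
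$$

where $\Delta$ is the effective detuning. With $\mathbf e(\varphi)=(\cos\varphi,\sin\varphi)^T$, the real coupling vectors are

$$
\mathbf v_{i\mu}=\frac{\alpha\mathcal E_c\mathcal E_ik_0\sqrt{1-u_y^2}}{\sqrt{2\hbar m\omega_{i\mu}}}\left[u_\mu\sin\psi_i\,\mathbf e(\varphi_i)-\delta_{\mu z}\cos\psi_i\,\mathbf e(\varphi_i+\tfrac\pi2)\right].\tag{3}
$$

The seven-mode Hamiltonian of Ref. [12], which includes a mean field and conservative optical binding, also has the form (2) in its mechanical normal modes. Section III holds for arbitrary $\Delta$, $\omega_j>0$, and $\mathbf v_j$, and therefore covers that model. Our statements about arrays in Sec. IV neglect direct binding.

Particle $i$ scatters photons at the rate $\alpha^2k_0^3\mathcal E_i^2/(12\pi\varepsilon_0\hbar)$. Each photon adds on average $\beta_\mu\hbar k_0^2/(2m\omega_{i\mu})$ phonons, with $(\beta_x,\beta_y,\beta_z)=(2,1,7)/5$ [1,15]. The recoil heating rate $\Gamma_{i\mu}$ thus obeys

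$$
\zeta_\mu\equiv\frac{\Gamma_{i\mu}}{\omega_{i\mu}}=\frac{\beta_\mu}{6}\,\frac{\epsilon_r-1}{\epsilon_r+2}\,(k_0r_0)^3(k_0\ell_\mu)^2 .\tag{4}
$$

This ratio does not depend on the power. The parameters of Ref. [12] imply $\ell_\mu\approx(0.67,0.62,1.77)\ \mu$m, and hence $\zeta_\mu\approx(0.019,0.0083,0.47)\,(r_0/70\ \mathrm{nm})^3$. At $r_0=70$ nm, recoil heats the $z$ mode about 36 times faster than the gas noise retained there.

Let $\kappa>0$ be the amplitude decay rate of the cavity. Combining Eqs. (3) and (4) gives

$$
|\mathbf v_{i\mu}|^2=2\kappa C_{i\mu}\Gamma_{i\mu},\qquad C_{i\mu}=\frac{\eta(1-u_y^2)}{\beta_\mu}\left(u_\mu^2\sin^2\psi_i+\delta_{\mu z}\cos^2\psi_i\right).\tag{5}
$$

Here $\eta=3\pi c/(V_c\kappa k_0^2)=24\mathcal F/(\pi k_0^2w_c^2)$ for finesse $\mathcal F$ and waist $w_c$. The cooperativities $C_{i\mu}$ depend on neither the power nor the radius.

## III. STABILITY AND COVARIANCE MATRIX

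### A. Langevin equations and stability

In high vacuum, gas damping is negligible ($5\times10^{-10}\omega_x$ in Ref. [12]), although the associated force noise need not be. We take the standard limit of zero damping at fixed heating rate:

$$
\begin{aligned}
\dot{\hat{\boldsymbol\xi}}&=-\kappa\hat{\boldsymbol\xi}+J\Big(\Delta\hat{\boldsymbol\xi}+\sum_j\mathbf v_j\hat q_j\Big)+\sqrt{2\kappa}\,\hat{\boldsymbol\xi}_{\rm in},\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\\
\dot{\hat q}_j&=\omega_j\hat p_j,\qquad \dot{\hat p}_j=-\omega_j\hat q_j-\mathbf v_j\cdot\hat{\boldsymbol\xi}+\hat f_j .
\end{aligned}\tag{6}
$$

The symmetrized correlations are $\frac12\delta_{ab}\delta(t-t')$ for the components of the vacuum input and $2\Gamma_{jl}\delta(t-t')$ for the forces. The input and the forces are independent. For uncorrelated forces we write $\Gamma_{jl}=\Gamma_j\delta_{jl}$ and $\zeta_j=\Gamma_j/\omega_j$.

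In the Laplace domain, $\hat q_j=\chi_j(\hat f_j-\mathbf v_j\cdot\hat{\boldsymbol\xi})$ with $\chi_j(s)=\omega_j/(s^2+\omega_j^2)$. Define the symmetric $2\times2$ matrix $\boldsymbol\chi=\sum_j\chi_j\mathbf v_j\mathbf v_j^T$. Then

$$
L\hat{\boldsymbol\xi}=-\sum_l\chi_l\mathbf v_l\hat f_l+\sqrt{2\kappa}\,J\hat{\boldsymbol\xi}_{\rm in},\qquad L=(s+\kappa)J+\Delta-\boldsymbol\chi .\tag{7}
$$

Since $\Delta-\boldsymbol\chi$ is symmetric, $\det L=(s+\kappa)^2+\det(\Delta-\boldsymbol\chi)$. With $c_{jk}=\mathbf v_j^TJ\mathbf v_k$, this reads

$$
D(s)\equiv\det L=(s+\kappa)^2+\Delta^2-\Delta\sum_j\chi_j|\mathbf v_j|^2+\sum_{j<k}c_{jk}^2\chi_j\chi_k .\tag{8}
$$

By the Schur complement formula, the characteristic polynomial of Eq. (6) is $\mathcal P(s)=D(s)\prod_j(s^2+\omega_j^2)$. Its odd part is $\mathcal P_o=2\kappa s\prod_j(s^2+\omega_j^2)$, whatever the couplings.

For distinct frequencies, we define

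$$
R_j=\frac1{\omega_j}\Big[\Delta|\mathbf v_j|^2-\sum_{k\ne j}\frac{\omega_kc_{jk}^2}{\omega_k^2-\omega_j^2}\Big],\qquad R_0=\kappa^2+\Delta^2-\sum_{j=1}^MR_j .\tag{9}
$$

The partial-fraction expansion of Eq. (8) in $s^2$ is $D=(s+\kappa)^2+\Delta^2-\sum_j\omega_jR_j\chi_j$. Equivalently,

$$
D(s)=s\,[2\kappa+F(s)],\qquad F(s)=s+\frac{R_0}s+\sum_j\frac{R_js}{s^2+\omega_j^2}.\tag{10}
$$

**Result 1.** *The system (6) is asymptotically stable if and only if the $\omega_j$ are pairwise distinct and $R_0,R_1,\dots,R_M$ are all positive.*

The proof follows the classical Hermite–Biehler argument [16]. Suppose first that the conditions hold. Then $\mathrm{Re}\,F\ge0$ for $\mathrm{Re}\,s\ge0$ away from the poles of $F$, so $\mathcal P\neq0$ there. At the poles $0$ and $\pm i\omega_j$, $\mathcal P$ is a nonzero multiple of $R_0$ and $R_j$, respectively. Hence all roots lie in the open left half-plane.

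Conversely, suppose that all roots lie there. Comparing linear factors gives $|\mathcal P(s)|>|\mathcal P(-s)|$ for $\mathrm{Re}\,s>0$. With $\mathcal P_e$ the even part, this means $\mathrm{Re}(\mathcal P_e/\mathcal P_o)>0$ in the right half-plane. Poles of such a function on the imaginary axis are simple and have positive residues. No zero of $\mathcal P_o$ is a zero of $\mathcal P_e$, since $\mathcal P$ has no imaginary root. The zeros of $\mathcal P_o$ are therefore simple, so the frequencies are distinct. Finally, $\mathcal P_e/\mathcal P_o=F/2\kappa$, so every $R_k$ is positive. This completes the proof.

### B. Exact covariance matrix

Let $\mathbf w_j=J\mathbf v_j$, and let $D_j$ be $D$ with mode $j$ deleted. The adjugate of $L$ is $\Delta-\sum_k\chi_k\mathbf w_k\mathbf w_k^T-(s+\kappa)J$. Inverting Eq. (7) gives

$$
D\,\hat q_j=\sum_l\tau_{jl}\hat f_l-\sqrt{2\kappa}\,\mathbf y_j\cdot J\hat{\boldsymbol\xi}_{\rm in},\tag{11}
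$$

where

$$
\begin{aligned}
\mathbf y_j&=\chi_j\mathbf b_j,\qquad \tau_{jj}=\chi_jD_j,\qquad \tau_{jl}=\chi_j\chi_l\,\mathbf b_j\cdot\mathbf v_l\quad(l\ne j),\\
\mathbf b_j&=(\operatorname{adj}L)^T\mathbf v_j=\Delta\mathbf v_j+(s+\kappa)\mathbf w_j-\sum_{k\ne j}\chi_kc_{jk}\mathbf w_k .
\end{aligned}\tag{12}
$$

For $\tau_{jj}$ we used the matrix determinant lemma, $D_j=D+\chi_j\mathbf b_j\cdot\mathbf v_j$. Since $\mathbf w_l\cdot\mathbf v_l=0$, all functions in Eq. (12) have at most simple poles, located at $\pm i\omega_k$.

For any such function $\tau$, we define the samples $\tau^{(0)}=\tau(0)$ and $\tau^{(k)}=\lim_{s\to i\omega_k}\tau/\chi_k$ for $k=1,\dots,M$. Explicitly, for pairwise different $j,k,l$,

$$
\begin{aligned}
&\mathbf y_j^{(j)}=\mathbf b_j,&&\tau_{jj}^{(j)}=D_j,&&\tau_{jl}^{(j)}=\chi_l\,\mathbf b_j\cdot\mathbf v_l,\\
&\mathbf y_j^{(k)}=-\chi_jc_{jk}\mathbf w_k,&&\tau_{jj}^{(k)}=-\chi_j(\omega_kR_k+\chi_jc_{jk}^2),&&\tau_{jk}^{(k)}=\chi_j\,\mathbf b_j\cdot\mathbf v_k,\\
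&&&\tau_{jl}^{(k)}=-\chi_j\chi_lc_{jk}c_{lk}.
\end{aligned}\tag{13}
$$

The first line is evaluated at $s=i\omega_j$ and the others at $s=i\omega_k$. We combine the samples into

$$
W_{jj'}^{(k)}=\mathrm{Re}\Big[\kappa\,\mathbf y_j^{(k)}\cdot\mathbf y_{j'}^{(k)*}+2\sum_{l,l'}\Gamma_{ll'}\tau_{jl}^{(k)}\tau_{j'l'}^{(k)*}\Big].\tag{14}
$$

**Result 2.** *In the stable regime, the steady-state covariances are*

$$
\langle\hat q_j\hat q_{j'}\rangle=\frac1{4\kappa}\Big[\frac{W_{jj'}^{(0)}}{R_0}+\sum_{k=1}^M\frac{W_{jj'}^{(k)}}{\omega_k^2R_k}\Big],\qquad
\langle\hat p_j\hat p_{j'}\rangle=\frac1{4\kappa}\Big[2\Gamma_{jj'}+\sum_{k=1}^M\frac{W_{jj'}^{(k)}}{\omega_j\omega_{j'}R_k}\Big].\tag{15}
$$

The proof is in Appendix A. No weak-coupling, resolved-sideband, or rotating-wave approximation is made, and the eigenvalues of the coupled system are not needed.

From now on we take uncorrelated forces. The final mean phonon numbers are then

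$$
\bar n_j+\frac12=\frac{\Gamma_j}{4\kappa}+\frac{W_{jj}^{(0)}}{8\kappa R_0}+\sum_{k=1}^M\frac{(\omega_j^2+\omega_k^2)W_{jj}^{(k)}}{8\kappa\,\omega_j^2\omega_k^2R_k}.\tag{16}
$$

Every noise source contributes a nonnegative term at every sample.

To interpret the $k=j$ term, we expand $\mathbf b_j(i\omega_j)=\Delta_j\mathbf v_j+(\kappa_j+i\omega_j)\mathbf w_j$. The dressed detuning and linewidth are

$$
\Delta_j=\frac{\omega_jR_j}{|\mathbf v_j|^2},\qquad \kappa_j=\kappa-\sum_{k\ne j}\chi_k(i\omega_j)\,c_{jk}\frac{\mathbf v_j\cdot\mathbf v_k}{|\mathbf v_j|^2}.
$$

The $k=j$ term of Eq. (16) then equals

$$
\frac{\Delta_j^2+\kappa_j^2+\omega_j^2}{4\Delta_j\omega_j}+\frac{\Gamma_j|D_j|^2}{2\kappa\omega_j^2R_j}+\sum_{l\ne j}\frac{\Gamma_l\chi_l^2|\mathbf b_j\cdot\mathbf v_l|^2}{2\kappa\omega_j^2R_j}\qquad(s=i\omega_j).\tag{17}
$$

These three parts describe quantum backaction, direct heating, and heat received from the other modes.

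If all $\mathbf v_j$ are parallel, the modes couple to a single cavity quadrature. Then $c_{jk}=0$ and $R_j=\Delta|\mathbf v_j|^2/\omega_j$. With $a_{jl}=\omega_l^2/(\omega_l^2-\omega_j^2)$, Eq. (16) becomes

$$
\bar n_j=\frac{(\Delta-\omega_j)^2+\kappa^2}{4\Delta\omega_j}+\frac{\zeta_j(4\kappa^2\omega_j^2+E_j^2)}{2\kappa\omega_jR_j}+S_j+Z_j,\tag{18}
$$

where

$$
\begin{aligned}
E_j&=\kappa^2+\Delta^2-\omega_j^2-\sum_{l\ne j}R_la_{jl},\\
S_j&=\frac1{4\kappa\omega_j}\sum_{l\ne j}\Big[(\zeta_jR_l+\zeta_lR_j)(a_{jl}-1)(2a_{jl}-1)+2\zeta_lR_la_{jl}^2\Big],\\
Z_j&=\frac{(\kappa^2+\Delta^2)R_j}{8\Delta\omega_jR_0}+\frac1{4\kappa\omega_j}\Big[\zeta_j(\omega_j^2+R_0+2R_j)+\frac{R_j}{R_0}\sum_{l=1}^M\zeta_lR_l\Big].
\end{aligned}\tag{19}
$$

For $M=1$, this is the high-$Q$ limit of the exact result of Ref. [5].

## IV. SIMULTANEOUS GROUND-STATE COOLING OF 3N MECHANICAL MODES

### A. Dark modes and instabilities

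By Result 1, no choice of couplings gives asymptotic stability when two normal-mode frequencies coincide. This extends the familiar dark-mode condition [6,7] beyond the rotating-wave approximation.

Distinct frequencies are not sufficient, however. Consider two modes with $\omega_1<\omega_2$ and $\Delta>0$, whose coupling vectors enclose an angle $\phi$. Then $R_1<0$ whenever

$$
\omega_2^2-\omega_1^2<\frac{\omega_2|\mathbf v_2|^2\sin^2\phi}{\Delta}.\tag{20}
$$

If no $R_k$ vanishes, $\mathcal P$ has no imaginary root, so the motion grows exponentially in this window. A rotating-wave model is passive and cannot show this effect. Two-mode instabilities of this kind are known for spinor condensates in cavities [17,18]. Result 1 gives the exact boundary for any number of modes.

### B. Cooling an arbitrary number of particles

Equation (20) suggests placing the particles at equivalent sites, with all $\psi_i$ equal and all $\varphi_i$ equal modulo $\pi$. The $N$ vectors $\mathbf v_{i\mu}$ belonging to one axis are then parallel, and $C_{i\mu}=C_\mu$. Vectors belonging to different axes need not be parallel, so the geometry of Ref. [12] is included.

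We separate the frequencies by choosing

$$
P_i=P_0t_i,\qquad t_i=1+\frac{\sigma x_i}{\sqrt{2N}},\tag{21}
$$

where $x_1,\dots,x_N$ are the zeros of the Hermite polynomial $H_N$. Then $\omega_{i\mu}^2=\Omega_\mu^2t_i$, where $\Omega_\mu$ are the trap frequencies at power $P_0$, which we assume distinct. We fix $0<\sigma<1$ so that the three bands $\Omega_\mu^2[1-\sigma,1+\sigma]$ are disjoint.

The reason for this choice is the sum $\sum_la_{jl}$, which shifts the cavity response seen by mode $j$. For equal spacing it grows as $N\ln N$ at the band edges. For Hermite zeros it is $O(N)$ throughout the band.

We write $\zeta=\zeta_x+\zeta_y+\zeta_z$ and call $\mathcal L=N\zeta$ the heating load.

**Result 3.** *Fix $\sigma$, $\Omega_\mu$, $\kappa$, $\Delta>0$, and $C_\mu>0$. There are constants $\mathcal L_0>0$ and $c_0$, independent of $N$ and of the $\zeta_\mu>0$, with the following property. If $\mathcal L\le\mathcal L_0$, the array (21) is stable, and every mode satisfies $|\bar n_j-\bar n_j^{(0)}|\le c_0\mathcal L$, where*

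$$
\bar n_j^{(0)}=\frac{(\Delta-\omega_j)^2+\kappa^2}{4\Delta\omega_j}\left[1+\frac{(\Delta+\omega_j)^2+\kappa^2}{\kappa^2C_\mu}\right].\tag{22}
$$

The proof is in Appendix B. Equation (22) is the weak-coupling occupation that mode $j$ would have if it were alone in the cavity. The other $3N-1$ modes change it by an amount controlled by $\mathcal L$ alone. Additional white noise, such as gas heating, can be bounded by raising $\zeta_\mu$ at fixed $\mathbf v_j$, because $\bar n_j$ increases with every $\Gamma_l$.

As an illustration, take the trap of Ref. [12], for which $\Omega_\mu/\Omega_x=(1,1.081,0.379)$. Its cavity has $\eta\approx11$, and halving the length at fixed finesse and waist gives $\kappa=0.4\Omega_x$. We choose $\Delta=0.7\Omega_x$, $\theta=\pi/6$, and $\cos^2\psi=2/3$. Equations (5) and (22) give

$$
C_\mu=(5.16,\ 3.44,\ 3.93),\qquad \bar n^{(0)}=(0.42,\ 0.71,\ 0.77)
$$

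at the three band centers. For a sufficiently small fixed $\sigma$, Result 3 therefore yields a constant $c_1>0$ such that all $3N$ modes are below one phonon whenever $N\zeta\le c_1$. Changing the radius leaves $\Omega_\mu$ and $C_\mu$ fixed, while $\zeta\propto r_0^3$. This condition can thus be met for every $N$.

### C. Limit on the number of particles

We now show that no other choice of static parameters improves this scaling.

**Result 4.** *Consider any stable system (6) with uncorrelated forces and $\omega_1<\dots<\omega_M$. If $\bar n_j\le n$ for all $j$, then*

$$
\sum_{j=2}^M\frac{\Gamma_j}{\omega_j}\le2n\left(\sqrt{n+1}+\sqrt n\right)^2\ln\frac{\omega_M}{\omega_1}.\tag{23}
$$

*If all $\mathbf v_j$ are parallel, then, whatever the frequency range,*

$$
\sum_{j=2}^M\frac{\Gamma_j}{\omega_j}\le8n\,\operatorname{arsinh}\sqrt n.\tag{24}
$$

To prove this, let $\vartheta=(\sqrt{n+1}-\sqrt n)^2$, so that $\vartheta+\vartheta^{-1}=4n+2$. The first term of Eq. (17) lies between $1/2$ and $n+1/2$. Every other contribution to Eq. (16) is therefore at most $n$. We use the three terms of Eq. (17) in turn.

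*First term.* The quadratic form $(\Delta_jx+\kappa_jy)^2+\omega_j^2y^2$ has determinant $(\Delta_j\omega_j)^2$. Its trace is $\Delta_j^2+\kappa_j^2+\omega_j^2\le(\vartheta+\vartheta^{-1})\Delta_j\omega_j$. Both eigenvalues thus lie between $\vartheta\Delta_j\omega_j$ and $\vartheta^{-1}\Delta_j\omega_j$. Evaluating the form at $(1,0)$ and at $(\mathbf v_j\cdot\mathbf v_l,\ \mathbf w_j\cdot\mathbf v_l)$ gives

$$
\vartheta\le\frac{\Delta_j}{\omega_j}\le\frac1\vartheta,\qquad|\mathbf b_j(i\omega_j)\cdot\mathbf v_l|^2\ge\vartheta\Delta_j\omega_j|\mathbf v_j|^2|\mathbf v_l|^2 .\tag{25}
$$

*Second term.* Since $\mathrm{Im}\,D_l(i\omega_l)=2\kappa\omega_l$, the second term for mode $l$ gives $R_l\ge2\kappa\Gamma_l/n$. Hence $|\mathbf v_l|^2=\omega_lR_l/\Delta_l\ge2\kappa\vartheta\Gamma_l/n$.

*Third term.* Inserting these bounds, we find for every $l\neq j$ that

$$
n\ge\frac{\vartheta\,\Gamma_l\,\chi_l(i\omega_j)^2|\mathbf v_l|^2}{2\kappa}\ge\frac{\vartheta^2\zeta_l^2a_{jl}^2}{n}.\tag{26}
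$$

For $l=j+1$, this implies

$$
\zeta_{j+1}\le\frac n\vartheta\Big(1-\frac{\omega_j^2}{\omega_{j+1}^2}\Big)\le\frac{2n}{\vartheta}\ln\frac{\omega_{j+1}}{\omega_j}.
$$

Summing over $j$ proves Eq. (23).

For parallel couplings, the $l$th summand of the third term is exactly $\zeta_lR_la_{jl}^2/(2\kappa\omega_j)$. For $l>j$ this is at least $\zeta_l^2a_{jl}^2/n$, so $\zeta_{j+1}\le2n\ln(\omega_{j+1}/\omega_j)$. Moreover, $\Delta_j=\Delta$ for all $j$, and Eq. (25) gives $\omega_M/\omega_1\le\vartheta^{-2}$. Summation now proves Eq. (24).

For an array, the sum in Eq. (23) is at least $(N-1)\zeta$. Let the trap shape and $\eta$ be as in Sec. IV B, and confine the powers to a fixed interval around $P_0$. Let $N_{\max}$ be the largest number of particles whose modes can all be kept below one phonon. Results 3 and 4 give

$$
\left\lfloor\frac{c_1}{\zeta}\right\rfloor\le N_{\max}\le1+\frac{c_2}{\zeta},\tag{27}
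$$

with positive constants independent of $r_0$. Thus $N_{\max}$ scales as $r_0^{-3}$ for small particles. The total mass $N_{\max}m$ stays between two constants, however finely it is divided.

### D. Fifteen modes of five particles

For a specific array, the exact solution replaces the estimates of Result 3. We place five particles at cavity nodes with the tweezers in phase. The cavity axis is tilted so that all three components of $\mathbf u$ are nonzero. By Eq. (3), all fifteen modes then couple to one quadrature and no auxiliary drive is needed, so Eq. (18) applies.

We use units in which $\Omega_x=2\pi\times406$ kHz equals one. We take $\Omega_y=e^{0.08}$ and $\Omega_z=e^{-0.96}$, which agree with the trap of Ref. [12] to about one percent. For this small array we use the geometric sequence $P_i=0.8\,e^{0.32i}$ W with $i=-2,\dots,2$, which interleaves the $x$ and $y$ frequencies.

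For $r_0=25$ nm, Eq. (4) gives $\zeta_\mu\approx(0.88,0.38,21.1)\times10^{-3}$. We round these values up to leave room for gas heating, and set

$$
\zeta_\mu=(1,\ 0.5,\ 22)\times10^{-3},\quad R_\mu=(8,\ 4,\ 36)\times10^{-3},\quad\Delta=0.6,\quad\kappa=0.35 .\tag{28}
$$

By Eq. (5), these couplings correspond to $\eta\approx26$ and $u_\mu^2\approx(0.445,0.261,0.294)$. A cavity with $\mathcal F=1.2\times10^5$, waist $32\ \mu$m, and length $4.4$ mm has approximately these values of $\eta$ and $\kappa$.

Since $R_0=0.2425>0$, the array is stable. Table I lists the values obtained by substituting Eq. (28) into Eqs. (18) and (19).

**TABLE I.** Auxiliary quantities $E_j$ and final mean phonon numbers for the five-particle array, including recoil.

| $P_i$ (W) | $E_x$ | $E_y$ | $E_z$ | $\bar n_x$ | $\bar n_y$ | $\bar n_z$ |
|---|---|---|---|---|---|---|
| 0.42 | −0.079 | −0.156 | 0.024 | 0.16 | 0.17 | 0.72 |
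| 0.58 | −0.253 | −0.374 | 0.138 | 0.19 | 0.22 | 0.76 |
| 0.80 | −0.512 | −0.679 | 0.192 | 0.26 | 0.31 | 0.72 |
| 1.10 | −0.869 | −1.095 | 0.230 | 0.38 | 0.47 | 0.66 |
| 1.52 | −1.351 | −1.638 | 0.288 | 0.58 | 0.71 | 0.61 |

All fifteen occupations are below $0.8$, at a load $\mathcal L\approx0.12$. For the hottest mode, the four terms of Eq. (18) are $0.252$, $0.190$, $0.251$, and $0.067$.

## V. DISCUSSIONS AND CONCLUSION

Our results concern the linearized dynamics with static parameters and white force noise. Results 1 and 2 allow conservative optical binding and correlated forces of any strength. Results 3 and 4 assume uncorrelated forces on the normal modes, and our array statements neglect direct binding, which decreases with the particle separation. Stability is an open condition, and the Lyapunov solution is continuous in the drift and noise matrices. At each fixed $N$, the cooling therefore persists under sufficiently weak gas damping and binding, including nonreciprocal binding. We have not bounded this tolerance uniformly in $N$.

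Equation (27) determines the scaling of $N_{\max}$ but not its prefactor. Further cavity modes, time-dependent control, and feedback lie outside Result 4. We have also used the free-space recoil rate. If the optical environment modifies that rate [19], the modified $\Gamma_j$ should be inserted in our formulas.

In conclusion, we have obtained the exact stability region and phonon numbers of any number of mechanical modes coupled to one cavity mode. The solution extends simultaneous three-dimensional ground-state cooling from two nanoparticles to any number, with photon recoil included. It also shows that recoil bounds the total levitated mass that one cavity mode can hold near the ground state, and that Hermite-spaced tweezer powers reach this bound up to a constant factor.

## APPENDIX A: DERIVATION OF EQ. (15)

Let $\tau$ and $\tilde\tau$ be real rational functions that are $O(s)$ at infinity and have at most simple poles at $\pm i\omega_k$. Put $\tau_\infty=\lim_{s\to\infty}\tau/s$. We show that, in the stable regime,

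$$
\int_{-\infty}^\infty\frac{d\omega}{2\pi}\frac{\tau(i\omega)\tilde\tau(i\omega)^*}{|D(i\omega)|^2}=\frac1{4\kappa}\Big[\tau_\infty\tilde\tau_\infty+\frac{\tau^{(0)}\tilde\tau^{(0)}}{R_0}+\sum_{k=1}^M\frac{\mathrm{Re}\,(\tau^{(k)}\tilde\tau^{(k)*})}{\omega_k^2R_k}\Big].\tag{A1}
$$

This is a finite-dimensional instance of a sampling formula known from de Branges spaces [20]. We give a direct proof.

Write $h=\tau/s$, $\tilde h=\tilde\tau/s$, and $g=1/(2\kappa+F)$, so that $\tau/D=hg$. By stability, $g$ has no pole in $\mathrm{Re}\,s\ge0$. It has simple zeros at the points $s_a\in\{0,\pm i\omega_k\}$, where $F$ has residues $\rho_a$ equal to $R_0$ and $R_k/2$, respectively. Since $F$ is odd,

$$
g(s)g(-s)=\frac{g(s)+g(-s)}{4\kappa}.\tag{A2}
$$

With $U(s)=h(s)\tilde h(-s)$, the left side of Eq. (A1) is $\int U(s)g(s)g(-s)\,ds/(2\pi i)$ along the imaginary axis. The integrand is regular near the axis and is $O(s^{-2})$. We may therefore shift the contour slightly to the right and split the integral by Eq. (A2), taking symmetric limits at infinity.

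The function $U(s)g(s)$ has no pole to the right of the contour and behaves as $\tau_\infty\tilde\tau_\infty/s$. Its integral is $\tau_\infty\tilde\tau_\infty/2$.

The function $U(s)g(-s)$ behaves as $-\tau_\infty\tilde\tau_\infty/s$, and its only poles to the left of the contour are the $s_a$. Let $h_a$ and $\tilde h_a$ be the residues of $h$ and $\tilde h$ there. Near $s_a$,

$$
U(s)\simeq-\frac{h_a\tilde h_a^*}{(s-s_a)^2},\qquad g(-s)\simeq-\frac{s-s_a}{\rho_a}.
$$

Closing the contour to the left gives $\tau_\infty\tilde\tau_\infty/2+\sum_ah_a\tilde h_a^*/\rho_a$.

The residue of $h$ is $\tau^{(0)}$ at the origin, $-\tau^{(k)}/(2\omega_k)$ at $i\omega_k$, and the complex conjugate of this at $-i\omega_k$. Adding the two integrals proves Eq. (A1).

By Parseval's theorem, each covariance is a sum of integrals of the form (A1), weighted by the noise strengths. In Eq. (11), the weight is $\kappa$ for each component of $\mathbf y_j$ and $2\Gamma_{ll'}$ for the forces. For the positions, all $\tau_\infty$ vanish, which gives the first formula of Eq. (15).

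For $\hat p_j=s\hat q_j/\omega_j$, the samples at zero vanish, and those at $i\omega_k$ acquire the factor $i\omega_k/\omega_j$. The only nonzero value at infinity is $\lim_{s\to\infty}\tau_{jj}/\omega_j=1$. This gives the second formula.

## APPENDIX B: PROOF OF RESULT 3

Evaluating $H_N''-2xH_N'+2NH_N=0$ and its derivative at a zero $x_i$ gives the classical identities of Stieltjes and Calogero [21],

$$
\sum_{l\ne i}\frac1{x_i-x_l}=x_i,\qquad\sum_{l\ne i}\frac1{(x_i-x_l)^2}=\frac{2(N-1)-x_i^2}3 .\tag{B1}
$$

The second identity implies $x_i^2<2N$, so $|t_i-1|<\sigma$. It follows that

$$
\Big|\sum_{l\ne i}\frac{t_l}{t_l-t_i}\Big|\le N+\frac{2N(1+\sigma)}\sigma,\qquad\sum_{l\ne i}\frac1{(t_l-t_i)^2}\le\frac{4N^2}{3\sigma^2}.\tag{B2}
$$

Below, all $O$ estimates are uniform in $N$ and in the mode indices, and we assume $\mathcal L\le1$. Frequency differences between bands are bounded away from zero. Hence, for every mode $j$ and band $\nu$,

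$$
\sum_{l\in\nu,\ l\ne j}a_{jl}=O(N),\qquad\sum_{l\ne j}\frac1{(\omega_l^2-\omega_j^2)^2}=O(N^2).\tag{B3}
$$

By Eq. (5), both $\Gamma_l$ and $|\mathbf v_l|^2$ are $O(\zeta)$. Moreover, $|\mathbf v_l|^2\chi_l(i\omega_j)=2\kappa C_\nu\zeta_\nu a_{jl}$ for $l$ in band $\nu$.

Let $\boldsymbol\chi_{\setminus j}$ denote $\boldsymbol\chi$ without mode $j$. The vectors within a band are parallel, so Eq. (B3) gives $\|\boldsymbol\chi_{\setminus j}(i\omega_j)\|=O(\mathcal L)$. Also, $\|\boldsymbol\chi(0)\|=O(\mathcal L)$. We now use

$$
\mathbf b_j=[\operatorname{adj}(\Delta-\boldsymbol\chi_{\setminus j})+(s+\kappa)J]\mathbf v_j,\qquad D_j=(s+\kappa)^2+\det(\Delta-\boldsymbol\chi_{\setminus j}),
$$

together with $R_0=D(0)$, to obtain

$$
\begin{aligned}
&\Delta_j=\Delta+O(\mathcal L),&&\kappa_j=\kappa+O(\mathcal L),\\
&D_j(i\omega_j)=(\kappa+i\omega_j)^2+\Delta^2+O(\mathcal L),&&R_0=\kappa^2+\Delta^2+O(\mathcal L).
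\end{aligned}\tag{B4}
$$

For small $\mathcal L$, Result 1 therefore gives stability, and $R_j/|\mathbf v_j|^2$ is bounded above and below by positive constants. By Eqs. (5) and (B4), the first two terms of Eq. (17) sum to $\bar n_j^{(0)}+1/2+O(\mathcal L)$.

It remains to bound the other contributions to Eq. (16), using Eq. (13). Two facts are needed. First, $c_{jk}\neq0$ only when $j$ and $k$ lie in different bands, in which case $\chi_j(i\omega_k)=O(1)$. Second,

$$
\mathbf b_j\cdot\mathbf v_k=\mathbf v_j^T[\operatorname{adj}(\Delta-\boldsymbol\chi_{\setminus k})-(s+\kappa)J]\mathbf v_k
$$

is $O(|\mathbf v_j||\mathbf v_k|)$ at $s=i\omega_k$. The remaining contributions are as follows.

1. The term $\Gamma_j/4\kappa$ and the sample at zero give $O(\zeta+N\zeta^3)$.
2. At the sample $j$, each force $l\ne j$ gives $O(\zeta^2)/(\omega_l^2-\omega_j^2)^2$. By Eq. (B3), the sum is $O(\mathcal L^2)$.
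3. At a sample $k\ne j$, the vacuum gives $O(\zeta^2)$. The sum is $O(N\zeta^2)$.
4. At a sample $k\ne j$, the forces $j$ and $k$ each give $O(\zeta^2)/(\omega_k^2-\omega_j^2)^2$. By Eq. (B3), the sum is $O(\mathcal L^2)$.
5. At a sample $k\ne j$, a force $l\ne j,k$ contributes only if the band of $k$ differs from those of $j$ and $l$. It then gives $O(\zeta^4)$, so the double sum is $O(N^2\zeta^4)$.

Since $\zeta\le\mathcal L\le1$, all five contributions are $O(\mathcal L)$. This proves Result 3.
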